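# Reduced decomposable critical branching processes with any number of types and possibly infinite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a critical Galton–Watson process with $N$ types in which no particle has children of a type higher than its own. The mutation graph is arbitrary, and each type has its own stable index in $(1,2]$. We find the probability of survival up to time $n$. Given survival, we show that on $[0,Un]$, $U<1$, the reduced tree is close in total variation to an explicit Markov branching process, and we derive the joint law of the birth time and the type of the most recent common ancestor. We also prove a Yaglom-type theorem in which every type present has a positive finite limit, and use it to describe the reduced process at times $n-o(n)$. No comparison between the survival probabilities of different types is assumed.

## 1. Introduction

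The ancestral lines of a population that has survived for a long time record when, and in which order, its mutations occurred. We describe these lines for a critical population in which mutations are irreversible and families may be very large.

Let $\mathbf Z(n)=(Z_1(n),\dots,Z_N(n))$ be a Galton–Watson process started by one particle of type $N$. A particle of type $i$ has $\xi_{ij}$ children of type $j\le i$ and no others. Denote by $Z_i(m,n)$ the number of type $i$ particles of generation $m$ with descendants in generation $n$, and put $\mathbf Z(n,n)=\mathbf Z(n)$. This is the *reduced process*. The most recent common ancestor (MRCA) of generation $n$ is born at time
$$\beta_n=\max\{m<n:\ \|\mathbf Z(m,n)\|=1\},$$
where $\|\cdot\|$ is the sum of the coordinates. Its type is denoted by $\mathcal T_n$.

Reduced critical processes with one type, or with an indecomposable mean matrix, were studied by Zubkov [12], Fleischmann and Siegmund-Schultze [2] and Yakymiv [11]. For decomposable processes with finite variance, survival probabilities and limit laws are due to Ogura [5], Foster and Ney [3, 4] and Sugitani [8]. Vatutin [9] described the reduced process for $N$ types when all second moments are finite and each type can produce the next one. With infinite variance, the results we know of concern two types. Zubkov [13] and Vatutin and Sagitov [10] found the survival probability and the conditional limit laws, and Smadi and Vatutin [7] described the reduced process. The papers [7] and [9] are the closest to ours.

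Our only assumptions are that, for all $j<i$,
$$\mathbf E s^{\xi_{ii}}=s+\psi_i(1-s),\qquad \psi_i(x)=x^{1+\alpha_i}L_i(x),\tag{1}$$
$$A_{ij}=\mathbf E\xi_{ij}<\infty,\tag{2}$$
where $0<\alpha_i\le1$ and $L_i$ is slowly varying at $0$. The children of a particle may have any joint law. We write $i\to j$ if $j<i$ and $A_{ij}>0$, and set $\chi_i(x)=\psi_i(x)/x$.

For a process started by one particle of type $i$, let
$$Q_i(n)=\mathbf P_i(\mathbf Z(n)\ne\mathbf 0),\qquad q_i(n)=\mathbf P_i(Z_i(n)>0).$$
By Slack's theorem [6], $q_i$ is regularly varying with index $-1/\alpha_i$ and
$$\alpha_i n\,\chi_i(q_i(n))\to1.\tag{3}$$

The paper [7] takes $N=2$, assumes that $nq_1(n)/q_2(n)$ has a limit in $[0,\infty]$, and treats three cases separately. We allow every $N$, every graph and all indices, and we drop the assumption on the ratio. On $[0,Un]$ we replace weak convergence on separate time scales by one approximation in total variation.

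Section 2 states the one-dimensional limit theorems. Section 3 states the results on paths and on the MRCA. Section 4 collects auxiliary results, and Sections 5–10 contain the proofs.

We write $\mathbf P^{(n)}=\mathbf P(\cdot\mid\mathbf Z(n)\ne\mathbf 0)$. The $\mathbf e_i$ are the unit vectors, and $\otimes$ is the coordinatewise product. Generation numbers are rounded down. The relation $a\ll b$ means $a=o(b)$, and $a\asymp b$ means that $a/b$ is bounded away from $0$ and $\infty$. Positive constants $c,C$ do not depend on $n$ and may change. We use the uniform convergence, Potter, monotone density and representation theorems for regular variation [1, Ch. 1].

## 2. Local characteristics of the limit processes

Define recursively
$$\gamma_i=\min\Big\{\frac1{\alpha_i},\ \min_{j:\,i\to j}\frac{\gamma_j}{1+\alpha_i}\Big\},$$
and put
$$\kappa_i(n)=\chi_i(Q_i(n)),\qquad p_i(n)=\frac1{\alpha_i n\kappa_i(n)},\qquad p_{ij}(n)=\frac{A_{ij}Q_j(n)}{\psi_i(Q_i(n))}.$$

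**Theorem 1.** *Under (1) and (2), $Q_i$ is regularly varying with index $-\gamma_i$, and*
$$p_i(n)+\sum_{j<i}p_{ij}(n)\to1.\tag{4}$$
*Relation (4) determines $Q_1,\dots,Q_N$ successively up to asymptotic equivalence.*

Call a sequence of values of $n$ *regular* if all $p_i(n)$ and $p_{ij}(n)$ have limits $p_i$ and $p_{ij}$ along it. Every sequence has a regular subsequence, so this places no restriction on the process. The full sequence is regular if all $L_i$ have positive finite limits. For $N=2$ the three cases of [7] are $p_2=1$, $p_2=0$ and $0<p_2<1$.

Fix a regular sequence. A type $i$ is *slow* if $p_i>0$, and an arrow $i\to j$ is *dominant* if $p_{ij}>0$. Comparing indices of regular variation gives
$$p_i>0\ \Rightarrow\ \alpha_i\gamma_i=1,\qquad\qquad p_{ij}>0\ \Rightarrow\ \gamma_j=(1+\alpha_i)\gamma_i.\tag{5}$$
For slow $i$ we have $Q_i(n)\asymp q_i(n)$. A set of slow types is *closed* if it contains every slow type that can be reached from it along dominant arrows.

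The limit laws are expressed through systems of the form
$$a_iw_i'(t)=-c_iw_i(t)^{1+\alpha_i}+\sum_{j<i}b_{ij}w_j(t),\tag{6}$$
with nonnegative coefficients and $a_i+c_i>0$. Initial values are prescribed only where $a_i>0$. For finite nonnegative data, (6) is solved one coordinate at a time. Its nonnegative solution is unique and nondecreasing in the data. The *main system* is the one with $a_i=\alpha_ip_i$, $c_i=1$, $b_{ij}=p_{ij}$. We denote by $\mathbf w(t;\boldsymbol\lambda)$ its solution with $w_i(0)=\lambda_i$ for slow $i$.

**Theorem 2.** *Let $0\le r=o(n)$. Along a regular sequence, the vector $(Q_i(n)Z_i(n-r))_{i\text{ slow}}$ converges in law under $\mathbf P^{(n)}$ to a vector $\mathbf W$ with*
$$\mathbf Ee^{-\boldsymbol\lambda\cdot\mathbf W}=1-w_N(1;\boldsymbol\lambda).$$
*The set $\operatorname{supp}\mathbf W=\{i:W_i>0\}$ is almost surely nonempty and closed.*

Other types may also be present, in numbers whose order depends on $\operatorname{supp}\mathbf W$. Fix a nonempty closed set $S$. Let $D$ consist of $S$ and all types that can be reached from $S$ along arrows.

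**Definition 1.** For $k\in D$, in decreasing order of $k$, and $1\le t\le n$, define the following quantities, all of which depend on $n$ and $S$.

- If $k$ has a parent in $D$, let $z_k(t)=\min\{d_i(t):i\in D,\ i\to k\}$.
- If $k\in S$, let $h_k=n$ and $x_k=y_k(t)=Q_k(n)$.
- If $k\notin S$, let $h_k$ be the least root of $t\chi_k(z_k(t))=1$, and let $x_k=z_k(h_k)$ and $y_k(t)=z_k(\max(t,h_k))$.
- In both cases, let $d_k(t)=y_k(t)/t+\psi_k(y_k(t))$.

Lemma 4 shows that $1\ll h_k\ll n$ for $k\in D\setminus S$. Passing to a subsequence, split $D\setminus S$ into classes $K_1,\dots,K_R$ within which the $h_k$ have the same order, so that the numbers $T_l=\min_{k\in K_l}h_k$ satisfy $T_1\ll\dots\ll T_R$. Put $K_{R+1}=S$ and $T_{R+1}=n$. Passing to a subsequence again, assume that for $l\le R$ and $i,j\in D$ the following bounded sequences converge:
$$a_i=\lim\frac{y_i(T_l)}{T_l\,d_i(T_l)},\qquad c_i=1-a_i,\qquad b_{ij}=\lim\frac{A_{ij}y_j(T_l)}{d_i(T_l)}.\tag{7}$$
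We call (6) with these coefficients the *$l$-th system*. In it, $a_i=0$ on the classes before $K_l$, $0<a_i<1$ on $K_l$, and $a_i=1$ on the classes after $K_l$.

**Definition 2.** Let $\boldsymbol\lambda^{(0)}=\boldsymbol\lambda\in(0,\infty)^D$. For $l=1,\dots,R$, solve the $l$-th system with $w_i(0)=\lambda_i^{(l-1)}$ on $K_l\cup\dots\cup K_{R+1}$, and put $\lambda_i^{(l)}=w_i(\infty)$ on $K_{l+1}\cup\dots\cup K_{R+1}$. Finally, set $\Phi_i(\boldsymbol\lambda)=\lambda_i^{(R)}$ for $i\in S$.

These limits are finite, as shown in Section 7.

**Theorem 3.** *Let $0\le r=o(n)$. Along a sequence as above there are events $B_n(S)$, determined by $\mathbf Z(n-r)$ and disjoint for different $S$, such that*
$$\mathbf P^{(n)}(B_n(S))\to\mathbf P(\operatorname{supp}\mathbf W=S).$$
*If this limit is positive, the following hold under $\mathbf P^{(n)}(\cdot\mid B_n(S))$.*

1. *$Z_k(n-r)=0$ for $k\notin D$, and $(x_kZ_k(n-r))_{k\in D}$ converges in law to a vector $\boldsymbol\zeta\in(0,\infty)^D$ with*
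$$\mathbf Ee^{-\boldsymbol\lambda\cdot\boldsymbol\zeta}=\mathbf E\Big[\exp\Big\{-\sum_{i\in S}\Phi_i(\boldsymbol\lambda)W_i\Big\}\ \Big|\ \operatorname{supp}\mathbf W=S\Big].\tag{8}$$

2. *Suppose that $Q_k(r)/x_k\to\sigma_k\in[0,\infty]$ for $k\in D$. Jointly with point 1, $x_kZ_k(n-r,n)/Q_k(r)$ converges to $\zeta_k$ if $\sigma_k=\infty$. The remaining $Z_k(n-r,n)$ converge to variables which, given $\boldsymbol\zeta$, are independent and Poisson with means $\sigma_k\zeta_k$.*

The limiting probabilities of the events $B_n(S)$ add up to one, so the theorem describes the whole conditional law.

**Remark 1.** Suppose that the graph is the chain $N\to\dots\to1$ and that each class $K_l=\{k\}$, $l\le R$, has one element. Let $i>k$ be the smallest type with $h_i\gg h_k$, and let $\theta=\prod_{k<j<i}(1+\alpha_j)$. In the $l$-th system, $w_k'=-w_k^{1+\alpha_k}$ and $w_i'=Cw_k^{1/\theta}$. The only effect of this step is therefore to add $C'(\lambda_k^{(l-1)})^{1/\theta-\alpha_k}$ to the $i$-th argument.

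For $N=2$ this gives the exponent $1-\alpha_1$ of [13]. For $N=3$, $\alpha_3=1$, $\alpha_2=1/3$, we have $S=\{3\}$ and
$$\Phi_3(\boldsymbol\lambda)=\begin{cases}\lambda_3+C_1(\lambda_2+C_2\lambda_1^{1-\alpha_1})^{2/3},&0<\alpha_1<1/4,\\[2pt] \lambda_3+C_1\lambda_2^{2/3}+C_3\lambda_1^{3/4-\alpha_1},&1/4<\alpha_1<3/8.\end{cases}$$

## 3. Global description of the limit processes

**Definition 3.** Let $\nu_{i,n}$ be the measure on offspring vectors given by
$$\nu_{i,n}(k\mathbf e_i)=\Big|\binom{1+\alpha_i}{k}\Big|\quad(k\ge2),\qquad\quad\nu_{i,n}(\mathbf e_j)=p_{ij}(n)\quad(j<i).$$
Its mass is $|\nu_{i,n}|=\alpha_i+\sum_jp_{ij}(n)$. Let $\{\mathbf X_n(t),0\le t<n\}$ be the Markov branching process, started from $\mathbf e_N$, in which a type $i$ particle is replaced at time $t$ by the vector $\mathbf z$ at rate
$$\kappa_i(n)\,(1-t/n)^{-\alpha_i\gamma_i}\,\nu_{i,n}(\mathbf z).$$

The next theorem requires no passage to a subsequence.

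**Theorem 4.** *Assume (1) and (2), and let $U<1$. The process $\mathbf Z(\cdot,n)$ under $\mathbf P^{(n)}$ can be coupled with $\mathbf X_n$ so that, with probability tending to one,*
$$\mathbf Z(m,n)=\mathbf X_n(m)\quad\text{for all integers }0\le m\le Un,$$
*and the two family trees coincide on these generations.*

**Corollary 1.** *Let $1\ll\tau(n)\le n$, and suppose that $\tau\kappa_i(n)\to\mu_i\in[0,\infty]$ along a regular sequence. Put $m(t)=n(1-e^{-t\tau/n})$ and $\nu_i=\lim\nu_{i,n}$. Under $\mathbf P^{(n)}$, the finite-dimensional distributions of $\{\mathbf Z(m(t),n),t>0\}$ converge to those of the homogeneous Markov branching process, started from $\mathbf e_N$, with the following rules.*

- *If $\mu_i<\infty$, a type $i$ particle is replaced by $\mathbf z$ at rate $\mu_i\nu_i(\mathbf z)$.*
- *If $\mu_i=\infty$, it is replaced at once by a vector with generating function*
$$1-\Big(1-\sum_{j<i}p_{ij}s_j\Big)^{1/(1+\alpha_i)}.$$

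*If $p_{ij}=0$ whenever $\mu_i<\infty=\mu_j$, the convergence holds in the Skorokhod space on $(0,\infty)$. If all $\mu_i$ are finite, it holds on $[0,\infty)$.*

For $N=2$ we recover the processes $X,\mathbf Y,\mathbf W$ of [7]. When $p_2=0$ and $\tau=n$, the limit has offspring index $1+\alpha_1$. This agrees with Theorem 2(3) of [7], and it should replace the index $1+\alpha_1(1+\alpha_2)$ of the process $V$ in the arXiv version of that paper.

We turn to the last $o(n)$ generations.

**Theorem 5.** *In the setting of Theorem 3 with $r=0$, the following hold under $\mathbf P^{(n)}(\cdot\mid B_n(S))$.*

1. *If $k\in D$ and $T\ll h_k$, then*
$$\max_{0\le s\le T}\Big|\frac{Z_k(n-s,n)}{Q_k(s)Z_k(n)}-1\Big|\to0\quad\text{in probability.}$$

2. *Let $l\le R$, and suppose that the bounded sequences $x_k/Q_k(T_l)$, $k\in K_l$, have limits $\theta_k$. The finite-dimensional distributions of*
$$\hat Z_k(t)=\frac{x_kZ_k(n-tT_l,n)}{Q_k(T_l)},\qquad k\in K_l,\ t>0,$$
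*converge jointly with $(x_kZ_k(n))_{k\in D}$. The limit of the expectation of*
$$\exp\Big\{-\sum_k\lambda_kx_kZ_k(n)-\sum_{a,k}\lambda_{ak}\hat Z_k(t_a)\Big\}$$
*is the right side of (8), with one change in Definition 2: in the $l$-th system, $w_k$ jumps at time $t_a$ by*
$$\frac{1-e^{-\lambda_{ak}\theta_k}}{\theta_k}\big(t_a^{-\gamma_k}-\theta_kw_k(t_a-)\big).\tag{9}$$
*The fraction is read as $\lambda_{ak}$ if $\theta_k=0$.*

On the scale $h_k$, Theorem 4(3) of [7] gives Skorokhod convergence for two types, whereas we claim only finite-dimensional convergence. At distances $h_k\ll r\ll n$ from the end, we obtain only one-dimensional laws for type $k$.

To describe the MRCA, consider a Markov chain $J_0=N,J_1,\dots,J_\ell$. From state $i$ it moves to $j$ with probability $p_{ij}(n)/|\nu_{i,n}|$ and stops with probability $\alpha_i/|\nu_{i,n}|$. Let $E_0,E_1,\dots$ be independent standard exponential variables, independent of the chain, and put
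$$\Sigma_n=\sum_{a=0}^{\ell}\frac{E_a}{|\nu_{J_a,n}|\,\kappa_{J_a}(n)}.$$

**Theorem 6.** *Assume (1) and (2). There is a coupling with $\mathbf P^{(n)}$ under which $\mathcal T_n=J_\ell$ with probability tending to one, and*
$$\frac{\beta_n}{n(1-e^{-\Sigma_n/n})}\to1\quad\text{in probability.}$$

**Remark 2.** Consider a chain in which every $p_i$ is $0$ or $1$, and let $k$ be the largest slow type. Then
$$\mathbf P^{(n)}(\mathcal T_n=i)\to\frac{\alpha_i}{1+\alpha_i}\prod_{j>i}\frac1{1+\alpha_j},\qquad i>k,$$
and the remaining mass goes to type $k$. For $\alpha_i\equiv1$ these are the probabilities found in [9].

With unequal indices, the time scales $1/\kappa_i(n)$ need not increase along the chain. For $(\alpha_3,\alpha_2,\alpha_1)=(1,\frac14,1)$ they are regularly varying with indices $\frac25,\frac15,1$. By Corollary 1, $\mathbf P^{(n)}(Z_2(m,n)>0)\to0$ for every sequence $m\le Un$. Nevertheless, the MRCA has type 2 with limiting probability $1/10$.

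## 4. Auxiliary results

Put $H_i(\mathbf v)=1-\mathbf E\prod_j(1-v_j)^{\xi_{ij}}$. The map $\mathbf H$ is monotone and concave along rays from the origin. An *orbit* is a sequence $\mathbf u(s)=\mathbf H^s(\mathbf u(0))$. Since $\mathbf Q(s)=\mathbf H^s(\mathbf 1)$, every orbit satisfies $\mathbf u(s)\le\mathbf Q(s)$. Also $\mathbf Q(s)\to\mathbf 0$, because by induction on the type every family is finite.

As in [2, 7], we use that given $\mathbf Z(m)$ the $Z_i(m,n)$ are independent binomial variables with success probabilities $Q_i(n-m)$. In particular,
$$1-\mathbf E^{(n)}\prod_is_i^{Z_i(m,n)}=\frac{H_N^m\big((\mathbf 1-\mathbf s)\otimes\mathbf Q(n-m)\big)}{Q_N(n)}.\tag{10}$$
The functions $\psi_i$ and $\chi_i$ are strictly increasing. The function $\phi_i(v)=v-\psi_i(v)$ is increasing and concave, and $q_i(s+1)=\phi_i(q_i(s))$.

**Lemma 1.** *We have*
$$H_i(\mathbf v)=\phi_i(v_i)+(1-\varepsilon_i(\mathbf v))\sum_{j<i}A_{ij}v_j,$$
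*where $0\le\varepsilon_i\le1$ and $\varepsilon_i(\mathbf v)\to0$ as $\mathbf v\to\mathbf 0$.*

**Proof.** The difference $H_i(\mathbf v)-\phi_i(v_i)$ equals
$$\mathbf E\Big[(1-v_i)^{\xi_{ii}}\Big(1-\prod_{j<i}(1-v_j)^{\xi_{ij}}\Big)\Big].$$
It is at most $\sum_jA_{ij}v_j$. It is at least $\sum_jv_j\mathbf E[\xi_{ij}(1-\max_kv_k)^{\xi_i}]$, where $\xi_i$ is the total number of children. Apply dominated convergence. ∎

**Lemma 2.** *Consider a set of types closed under arrows and an orbit $\mathbf u$ depending on $n$. Let $T\to\infty$, and let $y_i\to0$ and $d_i$ be positive sequences such that*
$$\frac{y_i}{Td_i}\to a_i,\qquad\frac{\psi_i(y_i)}{d_i}\to c_i,\qquad\frac{A_{ij}y_j}{d_i}\to b_{ij},$$
*with finite limits and $a_i+c_i>0$. Suppose that the functions $w_i^n(t)=u_i(tT)/y_i$ are uniformly bounded on compact subsets of $(0,\infty)$. Then every subsequence has a further subsequence along which they converge, locally uniformly on $(0,\infty)$, to a continuous solution of (6).*

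**Proof.** We use induction on $i$. Put $g=\sum_jb_{ij}w_j$, where the $w_j$ are the limits already obtained. By Lemma 1 and uniform convergence,
$$w_i^n(t+1/T)-w_i^n(t)=\frac{d_i}{y_i}\big(-c_iw_i^n(t)^{1+\alpha_i}+g(t)+o(1)\big)$$
locally uniformly in $t$.

If $a_i>0$, then $d_i/y_i\sim1/(a_iT)$. Apply the Arzelà–Ascoli theorem and pass to the limit in the summed equation.

If $a_i=0$, then $1/T\ll d_i/y_i\ll1$. Let $f=(g/c_i)^{1/(1+\alpha_i)}$ and fix $\eta>0$. While $|w_i^n-f|\ge\eta$, the function $w_i^n$ moves towards $f$ in steps of size $o(1)$, at a speed tending to infinity. As $w_i^n$ is bounded and $f$ is continuous, $w_i^n\to f$ locally uniformly. ∎

**Lemma 3.** *Two nonnegative solutions of (6) on $(0,\infty)$ coincide if they have the same limits $w_i(0+)$ for all $i$ with $a_i>0$. The limit $\infty$ is allowed when $c_i>0$.*

**Proof.** By induction we may assume that the term $g=\sum_jb_{ij}w_j$ is the same for both solutions. The case $a_i=0$ is immediate. Otherwise the right side of (6) is nonincreasing in $w_i$, so the distance between the solutions is nonincreasing. This settles finite initial values. For an infinite one, apply the same argument to $V=w_i^{-\alpha_i}$, which satisfies $V(0+)=0$ and $a_iV'=\alpha_i(c_i-gV^{1+1/\alpha_i})$. ∎

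The next two lemmas use Theorem 1, whose proof relies only on Lemma 1. Statements involving $z_k$ refer to types with a parent in $D$.

**Lemma 4.** *For large $n$, Definition 1 yields continuous nonincreasing functions $y_k,z_k,d_k$ that tend to zero uniformly. For $k\in D\setminus S$ we have $1\ll h_k\ll n$ and $x_k\asymp q_k(h_k)$. For every $\eta>0$ and $1\le s\le t\le n$,*
$$c_\eta(s/t)^{\gamma_k/2+\eta}\le z_k(t)/z_k(s)\le Cs/t,\tag{11}$$
$$d_k(t)\asymp x_k/t\qquad(t\le h_k),\tag{12}$$
$$d_k(t)\asymp\psi_k(z_k(t)),\qquad t\chi_k(z_k(t))\ge c(t/h_k)^{1/3}\qquad(k\notin S,\ t\ge h_k),\tag{13}$$
$$y_k(t)\le Cz_k(t)\min(1,t/h_k).\tag{14}$$

**Proof.** By (5), $(1+\alpha_i)\gamma_i\ge2$ for $i\in S$. Since $i\to k$ implies $\gamma_k\ge(1+\alpha_i)\gamma_i$, we obtain
$$\gamma_k\ge2\quad\text{for every $k$ with a parent in $D$.}\tag{15}$$

We use decreasing induction on $k$, with one additional claim: $y_k(n)\ge cQ_k(n)$, and $y_k(n)\gg Q_k(n)$ unless $k\in S$ or $k$ is reached from $S$ along dominant arrows. Continuity, monotonicity and uniform smallness pass directly from parents to children.

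Let $i\in D$ be a parent of $k$. By (12), (13), (11) for $i$ and Potter's bounds, $td_i(t)\le Csd_i(s)$. Moreover, $d_i$ decays with exponent at most $1$ before $h_i$, and at most $(1+\alpha_i)\gamma_i/2+\eta$ after $h_i$. Both exponents are at most $\gamma_k/2+\eta$. Taking the minimum over parents proves (11).

Next,
$$\frac{d_i(n)}{Q_k(n)}\ge\frac{A_{ik}}{p_{ik}(n)}\cdot\frac{\psi_i(y_i(n))}{\psi_i(Q_i(n))}.$$
Hence $z_k(n)\ge cQ_k(n)$, and $z_k(n)\gg Q_k(n)$ unless $k$ is reached from $S$ along dominant arrows.

Let $k\notin S$. As $S$ is closed, either $p_k=0$ or $z_k(n)\gg Q_k(n)$. In both cases $n\chi_k(z_k(n))\to\infty$. Since $\chi_k(z_k(1))\to0$, the root $h_k$ exists and tends to infinity. Monotonicity gives $n\chi_k(z_k(n))\le n/h_k$, so $h_k\ll n$. Now $y_k(n)=z_k(n)$, which gives the additional claim. Also $\chi_k(x_k)=1/h_k$, so $x_k\asymp q_k(h_k)$ by (3).

For all $k\in D$ we have $\psi_k(x_k)\asymp x_k/h_k$, which proves (12). The inequality in (13) follows from (11), Potter's bounds and $\alpha_k\gamma_k\le1$. It implies the first part of (13). Finally, (14) follows from (11) and $x_k\le Cz_k(h_k)$. ∎

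In particular, doubling $t$ changes $y_k,z_k,d_k$ by bounded factors, and $d_k(t)\le Cx_k/t$ on $[1,n]$. The assertions about the coefficients (7) also follow. By (14), in the $l$-th system
$$b_{ij}=0\quad\text{whenever }h_j\gg T_l.\tag{16}$$

Put $\epsilon(t)=\max_{k\in D}\min(t/h_k,h_k/t)$ and $T_0=0$. The following estimate shows that nothing happens between consecutive scales.

**Lemma 5.** *Let $\mathbf u$ be an orbit with $u_k(0)\le C_0x_k$ for $k\in D$. There are $\delta>0$ and $C$ such that, for $1\le t\le n$ and $k\in D$,*
$$u_k(t)\le Cy_k(t),\qquad u_k(t)\le Cz_k(t)\epsilon(t)^\delta.\tag{17}$$
*Moreover, for $0\le l\le R$, $k\in K_{l+1}\cup\dots\cup K_{R+1}$ and $M>1$,*
$$\limsup_n\ \max_{MT_l\le s\le t\le T_{l+1}/M}\frac{|u_k(t)-u_k(s)|}{x_k}\le CM^{-\delta}.\tag{18}$$

**Proof.** We prove (17) by increasing induction on $k$, decreasing $\delta$ at each step. If $k\to j$, then $z_j\le d_k$. Hence
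$$\rho_k(t):=\sum_jA_{kj}u_j(t)\le Cd_k(t)\epsilon(t)^\delta\le Cx_k\epsilon(t)^\delta/t.\tag{19}$$
By (14), $\rho_k(0)=o(x_k)$. Since $\sum_{t\le n}\epsilon(t)^\delta/t\le C$, Lemma 1 gives $u_k(t)\le Cx_k$ for all $t\le n$. Together with (14), this proves (17) for $t\le2h_k$.

Let $2h_k<t\le n$, and put $t'=\lfloor t/2\rfloor$. By (13), on $[t',t]$ we have
$$\rho_k\le C\psi_k(z_k(t))\epsilon(t)^\delta\le\psi_k(v),\qquad\text{where }v=C'z_k(t)\epsilon(t)^{\delta/3}.$$
The last inequality holds for large $C'$ by Potter's bounds. The function $\phi_k$ is increasing and subadditive, and $\phi_k(v)+\psi_k(v)=v$. Induction on $s$ therefore gives $u_k(t'+s)\le v+q_k(s)$ for $s\le t-t'$.

By (3) and (13), $\chi_k(q_k(t/2))/\chi_k(z_k(t))\le C(h_k/t)^{1/3}$. Thus $q_k(t/2)\le Cz_k(t)(h_k/t)^{1/6}$, and (17) follows.

To get (18), sum the increments of $u_k$, using (19) and $\psi_k(u_k)\le Cx_k/h_k$. On the interval in question, $\epsilon(t)\le C\max(T_l/t,t/T_{l+1})$. ∎

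## 5. Proof of Theorem 1

We use induction on $i$ and omit this index. If $i$ has no outgoing arrow, the claim is (3). Otherwise, $\rho(n)=\sum_jA_{ij}Q_j(n)$ is nonincreasing and regularly varying with index $-\gamma'$, where $\gamma'=\min_{j:\,i\to j}\gamma_j$. Put
$$G_n(v)=\frac1{\alpha n\chi(v)}+\frac{\rho(n)}{\psi(v)}.$$
For large $n$, the equation $G_n(v)=1$ has a unique root $v(n)$, and $v(n)\to0$. By monotonicity and regular variation, $G_n(v_n')\to1$ if and only if $v_n'\sim v(n)$. There are three cases.

- If $\gamma'>1+1/\alpha$, then $v\sim q$.
- If $\gamma'<1+1/\alpha$, then $v\sim\psi^{-1}(\rho)$ and $v(n)/n\ll\rho(n)$.
- If $\gamma'=1+1/\alpha$, then $G_{\lfloor bn\rfloor}(b^{-1/\alpha}v(n))\to1$ for each $b>0$. Hence $v(bn)\sim b^{-1/\alpha}v(n)$.

In every case, $v$ is regularly varying with index $-\gamma$ and
$$\psi(v(n))\sim\gamma v(n)/n+\rho(n).$$
Choose $\tilde v\sim v$ with $n(1-\tilde v(n+1)/\tilde v(n))\to\gamma$. For fixed $b>0$,
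$$b\tilde v(n+1)-\phi(b\tilde v(n))=(b^{1+\alpha}+o(1))\Big(\frac{\gamma v(n)}n+\rho(n)\Big)-(b+o(1))\frac{\gamma v(n)}n.$$
For $n\ge n_1=n_1(b)$, this is at least $\rho(n)$ if $b>1$ and at most $b\rho(n)$ if $b<1$.

Let $b>1$, and choose $n_0\ge n_1$ with $Q(n_0)\le b\tilde v(n_1)$. Lemma 1 and the monotonicity of $\phi$ and $\rho$ give $Q(n_0+s)\le b\tilde v(n_1+s)$ for all $s\ge0$.

Let $b<1$. Increase $n_1$ so that $Q(n+1)\ge\phi(Q(n))+b\rho(n)$ for $n\ge n_1$, and choose $n_0\ge n_1$ with $b\tilde v(n_0)\le Q(n_1)$. In the same way, $b\tilde v(n_0+s)\le Q(n_1+s)$ for all $s\ge0$.

Letting $b\to1$, we get $Q\sim v$. Thus $G_n(Q(n))\to1$, which is (4). ∎

## 6. Proof of Theorem 2

Lemma 2 applies to every orbit with $T=n$, $y_i=Q_i(n)$ and $d_i=\psi_i(Q_i(n))$, because $\mathbf u\le\mathbf Q$. The limits solve the main system and satisfy $w_i(t)\le t^{-\gamma_i}$.

Take $u_i(0)=1-e^{-\lambda_iQ_i(n)}$ for slow $i$, and $u_i(0)=0$ otherwise. If $\lambda_i<b^{-\gamma_i}$ for all slow $i$, then for large $n$ we have $\mathbf u(s)\le\mathbf Q(bn)$ for all $s$. For slow $i$ the increments of $u_i$ are then $O(Q_i(n)/n)$, so every limit has $w_i(0+)=\lambda_i$. By Lemma 3,
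$$u_N(n-r)/Q_N(n-r)\to w_N(1;\boldsymbol\lambda)\le b^{-\gamma_N}.$$
The bound shows that $w_N(1;\boldsymbol\lambda)\to0$ as $\boldsymbol\lambda\to\mathbf 0$. The continuity theorem now gives convergence conditionally on $\mathbf Z(n-r)\neq\mathbf 0$. Furthermore,
$$\big\|\mathbf P(\cdot\mid\mathbf Z(n-r)\ne\mathbf 0)-\mathbf P^{(n)}\big\|_{TV}=1-\frac{Q_N(n)}{Q_N(n-r)}\to0.\tag{20}$$

Extend $\mathbf w(t;\boldsymbol\lambda)$ to data with infinite coordinates by monotone limits. The bound $w_i\le t^{-\gamma_i}$ shows that the extension solves the main system. If $\lambda_i=\infty$, comparison with the equation $a_iw'=-w^{1+\alpha_i}$ gives $w_i(t)\ge ct^{-1/\alpha_i}$. The formula for the Laplace transform persists, with $e^{-\infty W_i}=\mathbf 1_{\{W_i=0\}}$.

For a set $B$ of slow types, let $\mathbf w^B$ correspond to the data $\infty$ on $B$ and $0$ elsewhere. By (5), the main system is invariant under $w_j(t)\mapsto b^{\gamma_j}w_j(bt)$. Hence $w_j^B(t)=C_jt^{-\gamma_j}$ with constants $C_j\ge0$ satisfying
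$$C_j^{1+\alpha_j}=p_jC_j+\sum_kp_{jk}C_k.$$
Thus $C_j>0$ if $j\in B$ or a dominant path leads from $j$ to $B$. For all other $j$ we have $w_j^B\equiv0$.

Suppose that a dominant path leads from a slow type $i$ to a slow type $k$. Then $\mathbf w^{\{k\}}$ and $\mathbf w^{\{i,k\}}$ have the same limits at $0+$, so they coincide by Lemma 3. Therefore $\mathbf P(W_k=0)=\mathbf P(W_k=W_i=0)$, and $\operatorname{supp}\mathbf W$ is closed.

Finally, $w_j(t)=t^{-\gamma_j}$ solves the main system by (4) and (5). By Lemma 3 it equals $\mathbf w^B$ when $B$ consists of all slow types. Hence $\mathbf P(\mathbf W=\mathbf 0)=0$. ∎

## 7. Proof of Theorem 3

Let $u_k(0)=1-e^{-\lambda_kx_k}$ for $k\in D$, and $u_k(0)=1$ for $k\notin D$.

**Step 1: the scales $T_1,\dots,T_R$.** We claim that for $0\le l\le R$ and $k\in K_{l+1}\cup\dots\cup K_{R+1}$,
$$\lim_{M\to\infty}\limsup_n\big|u_k(T_{l+1}/M)/x_k-\lambda_k^{(l)}\big|=0.\tag{21}$$
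For $l=0$ this follows from (18).

Assume (21) for $l-1$. By (17), Lemma 2 applies on $D$ with $T=T_l$, $y_k=y_k(T_l)$ and $d_k=d_k(T_l)$. If $a_k>0$, then $y_k(T_l)=x_k$, and the induction hypothesis gives $w_k(0+)=\lambda_k^{(l-1)}$ for every subsequential limit. By Lemma 3 the limit is the solution in Definition 2.

If $h_k\gg T_l$, then $w_k$ is nondecreasing, and it is bounded by (17). So $\lambda_k^{(l)}=w_k(\infty)$ is finite. Estimate (18) now gives (21) for $l$. It also gives
$$w_k(\infty)-w_k(M)\le CM^{-\delta},\tag{22}$$
uniformly for bounded $\boldsymbol\lambda$.

**Step 2: the scale $n$.** Consider a subsequential limit of $(u_i(tn)/Q_i(n))_i$. It solves the main system. By (21), $w_i(0+)=\Phi_i(\boldsymbol\lambda)$ for $i\in S$.

For slow $i\notin S$ we have $u_i(0)\gg q_i(n)$, by Lemma 4 if $i\in D$ and trivially otherwise. Hence $u_i(s)\ge q_i(s+o(n))$, and $w_i(0+)=\infty$.

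The extended solution of Section 6, with data $\Phi_i(\boldsymbol\lambda)$ on $S$ and $\infty$ on the other slow types, has the same limits at $0+$. Indeed, $S$ is closed, so its coordinates in $S$ do not depend on the data outside $S$. By Lemma 3 and (20),
$$\begin{aligned}&\mathbf E^{(n)}\Big[e^{-\sum_{k\in D}\lambda_kx_kZ_k(n-r)};\ Z_k(n-r)=0,\ k\notin D\Big]\\&\qquad\longrightarrow\mathbf E\Big[e^{-\sum_{i\in S}\Phi_i(\boldsymbol\lambda)W_i};\ \operatorname{supp}\mathbf W\subset S\Big].\end{aligned}\tag{23}$$

**Step 3: properties of $\Phi$.** By (16), for $i\in S$,
$$\Phi_i(\boldsymbol\lambda)=\lambda_i+\Psi_i\big((\lambda_k)_{k\in D\setminus S}\big).\tag{24}$$
Solutions of (6) tend to zero on bounded intervals when their data do. Together with (22), this gives $\Phi(\boldsymbol\lambda)\to\mathbf 0$ as $\boldsymbol\lambda\to\mathbf 0$.

We next show that, for each $k\in D$,
$$\sum_{i\in S}\Phi_i(\boldsymbol\lambda)\to\infty\quad\text{as }\lambda_k\to\infty.\tag{25}$$
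The $\lambda_i^{(l)}$ are nondecreasing in $l$. It therefore suffices to prove that if $k\in K_l$, $l\le R$, and $\lambda_k^{(l-1)}\uparrow\infty$, then $\lambda_i^{(l)}\to\infty$ for some $i$ in a later class.

Work in the $l$-th system. If $h_j=O(T_l)$, then $y_j(T_l)\asymp z_j(T_l)$, so $b_{ij}>0$ for some parent $i\in D$. Hence there is a path $i\to j_1\to\dots\to j_p=k$ with positive coefficients $b$, such that $h_i\gg T_l$ and all $h_{j_a}=O(T_l)$.

Let $\bar w_j$ be the monotone limit of $w_j$. We claim that $\bar w_j(t)\ge ct^{-\gamma_j}$ on $(0,1]$ for $j=j_p,\dots,j_1$. For $j=k$, dropping the sum in (6) gives $\bar w_k(t)\ge ct^{-1/\alpha_k}\ge ct^{-\gamma_k}$. Suppose the claim holds for the successor $j'$ of $j$ on the path.

- If $a_j=0$, then $\bar w_j(t)\ge ct^{-\gamma_{j'}/(1+\alpha_j)}\ge ct^{-\gamma_j}$.
- If $a_j>0$, then (15) gives $\int_0^\eta w_{j'}\to\infty$ for every $\eta>0$. Integrating (6), we obtain $\max_{[0,\eta]}w_j\to\infty$. Dropping the sum again gives $\bar w_j(t)\ge ct^{-1/\alpha_j}\ge ct^{-\gamma_j}$.

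This proves the claim. By (15), $\lambda_i^{(l)}\ge b_{ij_1}\int_0^1w_{j_1}\to\infty$, and (25) follows.

**Step 4: conclusion.** By the extended continuity theorem, the subprobability laws in (23) converge vaguely on $[0,\infty)^D$. Let $\pi$ be the restriction of the limit to the set where all coordinates in $S$ are positive. By (24) and uniqueness of Laplace transforms in the variables $(\lambda_i)_{i\in S}$, the transform of $\pi$ is
$$\mathbf E\Big[e^{-\sum_{i\in S}\Phi_i(\boldsymbol\lambda)W_i};\ \operatorname{supp}\mathbf W=S\Big].$$
By Step 3, $\pi$ has mass $\mathbf P(\operatorname{supp}\mathbf W=S)$ and is concentrated on $(0,\infty)^D$.

Let $M_n\to\infty$ slowly enough, and define
$$B_n(S)=\big\{M_n^{-1}\le x_kZ_k(n-r)\le M_n\text{ for }k\in D,\ \ Z_k(n-r)=0\text{ for }k\notin D\big\}.$$
These events have the stated probabilities, and point 1 holds. They are disjoint for large $n$. Indeed, if $i\in S\setminus S'$, then on $B_n(S')$ type $i$ is either absent or normalized by a factor much larger than $Q_i(n)$.

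Point 2 follows from point 1, (20), and the Poisson limit theorem and law of large numbers for the conditionally binomial variables $Z_k(n-r,n)$. ∎

## 8. Proof of Theorem 4 and Corollary 1

**Step 1: one generation.** Consider a type $i$ particle of the reduced tree in generation $m<Un$. Put $r=n-m-1$, and write $Q_j=Q_j(r)$. The offspring vector of the particle in the reduced tree has the law of $\boldsymbol\eta$ given $\boldsymbol\eta\ne\mathbf 0$, where $\boldsymbol\eta$ is obtained by keeping each child of type $j$ independently with probability $Q_j$. Note that $\mathbf P(\boldsymbol\eta\ne\mathbf 0)=Q_i(r+1)\sim Q_i$.

For $j<i$, dominated convergence gives $\mathbf P(\boldsymbol\eta=\mathbf e_j)=(1-o(1))A_{ij}Q_j$. Since $\mathbf E\eta_j=A_{ij}Q_j$, Theorem 1 yields
$$\mathbf P(\eta_j\ge1,\ \boldsymbol\eta\ne\mathbf e_j)=o(\psi_i(Q_i)).$$
For $0\le s\le1$, the monotone density theorem gives
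$$\begin{aligned}\frac{\sum_{k\ge2}\mathbf P(\eta_i=k)s^k}{\psi_i(Q_i)}&=\frac{\psi_i((1-s)Q_i)-\psi_i(Q_i)+sQ_i\psi_i'(Q_i)}{\psi_i(Q_i)}\\&\to(1-s)^{1+\alpha_i}-1+(1+\alpha_i)s.\end{aligned}$$
The coefficients and their sum converge, so by Scheffé's lemma the coefficients converge in $\ell^1$.

Uniformly in $m<Un$, we have $\kappa_i(r)\sim\kappa_i(n)(1-m/n)^{-\alpha_i\gamma_i}$. Also $p_{ij}(r)-p_{ij}(n)\to0$, because a bounded regularly varying function either varies slowly or tends to zero. Altogether,
$$\sum_{\mathbf z\ne\mathbf e_i}\Big|\mathbf P(\boldsymbol\eta=\mathbf z\mid\boldsymbol\eta\ne\mathbf 0)-\kappa_i(n)(1-m/n)^{-\alpha_i\gamma_i}\nu_{i,n}(\mathbf z)\Big|=o(\kappa_i(n)).\tag{26}$$

The same estimate holds for the law of the descendants at time $m+1$ of a type $i$ particle of $\mathbf X_n(m)$. Indeed, all rates tend to zero and the mean offspring numbers are bounded. So two or more replacements occur in this family during $[m,m+1]$ with probability $o(\kappa_i(n))$.

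Call a particle of the reduced tree *exceptional* if its type is $i$ and its offspring vector is not $\mathbf e_i$. This has probability at least $c\kappa_i(n)$. Hence the two one-step laws can be coupled so that they differ with probability at most $\delta_n$ times the probability of being exceptional, where $\delta_n\to0$ uniformly in $i$ and $m$.

**Step 2: the size of the tree.** Given $b>0$, choose $s<1$ such that $(1-s)\mathbf Q(n-\lfloor Un\rfloor)\le\mathbf Q(bn)$ for large $n$. By (10),
$$1-\mathbf E^{(n)}s^{\|\mathbf Z(Un,n)\|}\le Q_N(bn)/Q_N(n)\to b^{-\gamma_N}.$$
As $b$ is arbitrary, the variables $\|\mathbf Z(Un,n)\|$ are tight.

**Step 3: the coupling.** Build both trees generation by generation, applying the coupling of Step 1 independently to the particles. Stop at the first disagreement, or when $\|\mathbf Z(m,n)\|>M$, or at generation $\lfloor Un\rfloor$.

Each exceptional particle increases $\sum_i(N+1-i)Z_i(m,n)$ by at least one. Hence at most $(N+1)M$ exceptional particles reproduce before we stop. The expectation of their number equals the expected sum of the conditional probabilities of being exceptional. Since $\|\mathbf Z(m,n)\|$ is nondecreasing in $m$, the coupling fails with probability at most
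$$(N+1)M\delta_n+\mathbf P^{(n)}(\|\mathbf Z(Un,n)\|>M).$$
Let $n\to\infty$ and then $M\to\infty$. ∎

**Proof of Corollary 1.** By Theorem 4 it suffices to consider $\mathbf X_n(m(t))$. Its rates are
$$\tau\kappa_i(n)\,e^{-(1-\alpha_i\gamma_i)t\tau/n}\,\nu_{i,n}.$$
If $\mu_i<\infty$, the exponential factor tends to one, because either $\alpha_i\gamma_i=1$ or $\tau\ll n$.

If $\mu_i=\infty$, then $p_i=0$ and $\sum_jp_{ij}=1$. In the limit, the type $i$ descendants of such a particle form a critical Galton–Watson tree, which is finite. The generating function $f$ of the mutants leaving this tree satisfies
$$(1+\alpha_i)f=(1-f)^{1+\alpha_i}-1+(1+\alpha_i)f+\sum_jp_{ij}s_j,$$
which gives the stated formula. By induction on the type, the limit process has finitely many replacements in any bounded interval.

Construct all the processes from Galton–Watson trees with offspring laws $\nu_{i,n}/|\nu_{i,n}|$ and common standard exponential clocks. These laws converge in total variation, so any finite number of generations agree with probability tending to one. The corresponding lifetimes converge in $[0,\infty]$. A fixed $t>0$ is almost surely not a jump time of the limit, and finite-dimensional convergence follows.

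Under the additional conditions, distinct replacements have distinct limiting times, except possibly at time $0$. If all $\mu_i$ are finite, none occurs at time $0$. This gives the Skorokhod convergence. ∎

## 9. Proof of Theorem 5

**Point 1.** Let $v(0)=x_k$ and $v(s+1)=\phi_k(v(s))$. Since $T\ll h_k$, we have $v(s)\sim x_k$ and $v(s)/Q_k(s)\to0$, uniformly in $s\le T$.

Mark each type $k$ particle of generation $n$ independently with probability $x_k$. For $n-T\le m\le n$, put
$$Y_m=\Big(1-\frac{v(n-m)}{Q_k(n-m)}\Big)^{Z_k(m,n)}.$$
Given the reduced tree up to generation $m$, this is the probability that no type $k$ particle of generation $m$ has a marked descendant. These events decrease with $m$. Hence $Y$ is a supermartingale under $\mathbf P^{(n)}$, with values in $[0,1]$.

By (10), for $a=1,2$,
$$1-\mathbf E^{(n)}Y_m^a=H_N^m\big((1+o(1))ax_k\mathbf e_k\big)/Q_N(n).$$
By concavity along rays, removing the factor $1+o(1)$ changes the right side by $o(1)$. By Lemma 2 on the scale $n$, so does replacing $H_N^m$ by $H_N^n$. Thus $\mathbf E^{(n)}Y_{n-T}^a-\mathbf E^{(n)}Y_n^a\to0$ for $a=1,2$.

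Write the Doob decomposition as $Y_m=Y_{n-T}+\mathcal M_m-\mathcal A_m$. Then $\mathbf E^{(n)}\mathcal A_n\to0$, and
$$\mathbf E^{(n)}\mathcal M_n^2\le\mathbf E^{(n)}\sum_m(Y_{m+1}-Y_m)^2\le\mathbf E^{(n)}\big[Y_n^2-Y_{n-T}^2+2\mathcal A_n\big]\to0.$$
By Doob's inequality, $\max_m|Y_m-Y_n|\to0$ in probability. Given $B_n(S)$, the variable $Y_n$ converges in law to $e^{-\zeta_k}\in(0,1)$. Taking logarithms proves point 1.

**Point 2.** Mark particles of generation $n$ with the probabilities $u_k(0)$ of Section 7. For $k\in K_l$, also mark each type $k$ particle of the reduced tree in generation $n-t_aT_l$ with probability $1-\exp\{-\lambda_{ak}x_k/Q_k(T_l)\}$. All marks are independent.

Let $u_k(s)$ be the probability that the family of a type $k$ particle of generation $n-s$ contains a mark. Then $\mathbf u\le\mathbf Q$, and $1-u_N(n)/Q_N(n)$ is the required transform, restricted to the event that $Z_k(n)=0$ for $k\notin D$.

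The sequence $\mathbf u$ follows the map $\mathbf H$, except that at $s=t_aT_l$ the coordinate $u_k$ receives the extra increment
$$\big(1-e^{-\lambda_{ak}x_k/Q_k(T_l)}\big)\big(Q_k(t_aT_l)-u_k\big).$$
After division by $x_k$, this becomes (9) in the limit.

There are finitely many such increments. They are $O(x_k)$ and occur at times of order $h_k$. So the proof of Lemma 5 remains valid, with $2h_k$ replaced by a larger multiple of $h_k$ and with $M$ large in (18). Apply Lemmas 2 and 3 between consecutive jump times. Apart from the prescribed jumps, the rescaled coordinates with $a_i>0$ change by $O(1/T_l)$ per step, which determines the initial values on each interval.

Steps 1 and 2 of Section 7 therefore give (23) with the modified $\Phi$. This function still has the form (24) and satisfies (25). It tends to zero when all $\lambda_k$ and $\lambda_{ak}$ do. Step 4 of Section 7 completes the proof. ∎

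## 10. Most recent common ancestor

We prove Theorem 6. By a diagonal argument, Theorem 4 holds with $U=U_n$ tending to $1$ slowly enough.

Follow the initial particle of $\mathbf X_n$ through its changes of type until it first splits. The successive types form the chain $J_0,\dots,J_\ell$. Let $t_a$ be the death time of the particle of type $J_a$. Put $s_a=-n\log(1-t_a/n)$ and $s_{-1}=0$. With $i=J_a$, these times can be constructed from
$$\int_{s_{a-1}}^{s_a}e^{-(1-\alpha_i\gamma_i)s/n}\,ds=\frac{E_a}{|\nu_{i,n}|\kappa_i(n)}.\tag{27}$$

It is enough to verify the two convergences along regular subsequences. If $i$ is slow, the integrand in (27) equals one, and the right side has order $n$ in probability.

If $i$ is not slow, the right side is $o(n)$ in probability. When no slow type has yet been visited, the integrand is then $1+o(1)$ on the interval. When a slow type has been visited, both $s_a-s_{a-1}$ and the right side of (27) are negligible compared with $s_{a-1}$.

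Consequently, $s_\ell/\Sigma_n\to1$ in probability and $\Sigma_n/n$ is tight. Moreover, $t_\ell-t_{\ell-1}\to\infty$ in probability, where $t_{-1}=0$. With probability tending to one, therefore, $t_\ell<U_nn-1$, $\beta_n=\lceil t_\ell\rceil-1$ and $\mathcal T_n=J_\ell$. Since $t_\ell=n(1-e^{-s_\ell/n})$, the theorem follows. ∎

## References

1. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
2. K. Fleischmann, R. Siegmund-Schultze, The structure of reduced critical Galton–Watson processes, *Math. Nachr.* 79 (1977), 233–241.
3. J. Foster, P. Ney, Decomposable critical multi-type branching processes, *Sankhyā A* 38 (1976), 28–37.
4. J. Foster, P. Ney, Limit laws for decomposable critical branching processes, *Z. Wahrsch. Verw. Gebiete* 46 (1978), 13–43.
5. Y. Ogura, Asymptotic behavior of multitype Galton–Watson processes, *J. Math. Kyoto Univ.* 15 (1975), 251–302.
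6. R. S. Slack, A branching process with mean one and possibly infinite variance, *Z. Wahrsch. Verw. Gebiete* 9 (1968), 139–145.
7. C. Smadi, V. A. Vatutin, Reduced two-type decomposable critical branching processes with possibly infinite variance, *Markov Process. Related Fields* 22 (2016), 311–358; arXiv:1508.06653. Theorem numbers refer to the arXiv version.
8. S. Sugitani, On the limit distributions of decomposable Galton–Watson processes with the Perron–Frobenius root 1, *Osaka J. Math.* 18 (1981), 175–224.
9. V. A. Vatutin, Macroscopic and microscopic structures of the family tree for decomposable critical branching processes, arXiv:1402.6819. See also: The structure of decomposable reduced branching processes. II, *Theory Probab. Appl.* 60 (2016), 103–119.
10. V. A. Vatutin, S. M. Sagitov, A decomposable critical branching process with two types of particles, *Trudy Mat. Inst. Steklov.* 177 (1986), 3–20.
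11. A. L. Yakymiv, Reduced branching processes, *Theory Probab. Appl.* 25 (1981), 584–588.
12. A. M. Zubkov, Limiting distributions of the distance to the closest common ancestor, *Theory Probab. Appl.* 20 (1976), 602–612.
13. A. M. Zubkov, The limit behaviour of decomposable critical branching processes with two types of particles, *Teor. Veroyatnost. i Primenen.* 27 (1982), 228–238.
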